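\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\widehat\nabla}
\newcommand{\C}{\mathbb C_0}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\title{\bf The sharp-interface limit of the phase-field approach to cavity identification in linear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
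\maketitle

\begin{abstract}
We study the phase-field functional proposed by Aspri, Beretta, Cavaterra, Rocca and Verani for recovering a cavity in an elastic body, as the interface width $\eps$ and the stiffness $\delta$ of the fictitious material tend to zero. They left open whether it $\Gamma$-converges to the perimeter-penalized misfit. We show that it does not. In three dimensions we compute the $\Gamma$-limit for every relative rate of $\delta$ and $\eps$, with no a priori regularity of the cavities. The limit allows cracks, whose area is counted twice and whose opening is restricted only by one global energy inequality. In two dimensions we prove that a limit independent of the rate does not exist in general.
\end{abstract}

\section{Introduction}
This paper concerns the variational reconstruction of a cavity from one boundary measurement, a model problem in non-destructive testing. An elastic body occupies $\Omega\subset\R^d$, $d=2,3$. It is clamped on $\Sigma_D\subset\partial\Omega$ and loaded by a traction $g$ on $\Sigma_N=\partial\Omega\sm\Sigma_D$. If it contains a cavity $C$, its displacement $u=u(C)$ solves
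\begin{equation}\label{cav}
\begin{cases}
\operatorname{div}(\C\e u)=0&\text{in }\Omega\sm\overline C,\\
(\C\e u)\nu=0&\text{on }\partial C,\\
(\C\e u)\nu=g&\text{on }\Sigma_N,\\
u=0&\text{on }\Sigma_D .
\end{cases}
\end{equation}
Given a measurement $u_{meas}$, Aspri, Beretta, Cavaterra, Rocca and Verani \cite{ABCRV} consider
\begin{equation}\label{J}
J(C)=\tfrac12\|u(C)-u_{meas}\|^2_{L^2(\Sigma_N)}+\alpha\Per(C)
\end{equation}
on a class $\mathcal C$ of simply connected, uniformly Lipschitz cavities. They prove that the misfit is continuous on $\mathcal C$, that minimizers exist, and that these approach the true cavity as the noise and $\alpha$ vanish. Their algorithm minimizes a different functional,
\begin{equation}\label{Jde}
J_{\delta,\eps}(v)=\tfrac12\|u_\delta(v)-u_{meas}\|^2_{L^2(\Sigma_N)}+\alpha\Per_\eps(v),\qquad
\Per_\eps(v)=\frac4\pi\int_\Omega\Big(\eps|\nabla v|^2+\frac{v(1-v)}\eps\Big).
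\end{equation}
Here $0\le v\le1$, and $u_\delta(v)$ is the displacement of the whole of $\Omega$ with elasticity tensor $(1-(1-\delta)v)\C$. The link between the two problems is left open in \cite[Remark 3.7]{ABCRV}, where $J_{\delta,\eps}$ is expected to $\Gamma$-converge to $J$ as $\delta,\eps\to0$.

We answer this question in both dimensions. The expected statement fails along every sequence $(\delta,\eps)\to(0,0)$, already for exact data (Proposition \ref{notJ}). For $d=3$ the $\Gamma$-limit exists, does not depend on the sequence, and equals
\[
\overline J(E)=\inf_u\Big\{\tfrac12\|u-u_{meas}\|^2_{L^2(\Sigma_N)}+\alpha\Per(E)+2\alpha\Hs^2(S_u\cap E^0)\Big\}.
\]
The infimum runs over displacements with jump set $S_u$ whose stress balances the load and whose elastic energy does not exceed the work of the load (Theorem \ref{main3}). One consequence is that the convergence to the true cavity proved in \cite{ABCRV} for $J$ can fail for the phase-field method (Corollary \ref{norec}). For $d=2$ we give an example in which different rates lead to different limits (Theorem \ref{main2}).

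Both theorems come from one mechanism. Small levers placed in a crack turn a finite force and a finite opening into a tiny force and a huge displacement, which a very thin structure can carry far away. In space such a structure has negligible area, so work can be exchanged between distant points of the cracks at no cost. In the plane the exchange may or may not be free, depending on how $\delta$ compares with $\eps$.

The closest positive results are the following. Sharp-interface limits at fixed $\delta$ are known in structural optimization \cite{BGHR}. For scalar equations, Rondi \cite{Ron} proved convergence of a different phase-field scheme, and Beretta, Cerutti, Pierotti and Ratti \cite{BCPR} obtained $\Gamma$-convergence within an a priori class of Lipschitz cavities. The factor $2$ for collapsed voids appears in the relaxation of energies with material voids \cite{BCS,CF,ADF}. There the displacement is minimized together with the void, whereas here it is constrained by a state equation. Transmission laws generated by perforated interfaces are described, in the scalar case, in \cite{DFZ}. The idea of producing nonlocal elastic interactions by mechanisms is due to Camar-Eddine and Seppecher \cite{CS}, who allow unbounded moduli and have no perimeter constraint. We also borrow the averaging over translated grids from \cite{Cha} and the inner approximation by level sets of mollifications from \cite{CoTo}.

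Section \ref{s2} contains the statements and the bounds valid in both dimensions. Section \ref{s3} collects the estimates on thin structures. The cases $d=3$ and $d=2$ are treated in Sections \ref{s4} and \ref{s5}.

\subsection*{Notation and geometrical setting}
\textit{Notation.} $\e u$ is the symmetric gradient, and a rigid motion is an affine map with $\e m=0$. We set
\[
H=H^1_{\Sigma_D}(\Omega;\R^d),\qquad \langle g,\ph\rangle=\int_{\Sigma_N}g\cdot\ph,\qquad [\ph]_U=\|\e\ph\|_{L^2(U)}.
\]
The mean of $\ph$ on $B_\rho(p)$ is $\ph_{p,\rho}$, and $m_U\ph$ is the $L^2(U)$-projection of $\ph$ on the rigid motions.

\textit{Domains.} $N_\rho(Z)=\{\dist(\cdot,Z)\le\rho\}$. For a set $E$ of finite perimeter, $\partial^*E$ is the reduced boundary, $\nu_E$ the outer normal, and $E^0$ the set of points of density zero.

\textit{Functional setting.} We refer to \cite{AFP} for $SBV$ and to \cite{DM13} for $GSBD$ and its slicing properties. The exponent $2$ means that the gradient, or the strain, is in $L^2$ and that the jump set $S_u$ has finite measure. We use the following known results.

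\begin{proposition}\label{known}
Let $U\subset\R^d$ be a bounded Lipschitz domain.
\begin{itemize}
\item[(a)] \cite[Theorem 1.1]{CC23} Let $u_n\in GSBD^2(U)$ with $[u_n]_U+\Hs^{d-1}(S_{u_n})$ bounded. Along a subsequence there are a Caccioppoli partition $(P_j)$, rigid motions $m_n^j$ and $u\in GSBD^2(U)$ such that $u_n-m^j_n\to u$ a.e.\ in $P_j$, $\e u_n\rightharpoonup\e u$ in $L^2$, and $|m^i_n-m^j_n|\to\infty$ a.e.\ for $i\ne j$.
\item[(b)] \cite[Theorem 1.1]{CC19} Each $u\in GSBD^2(U)$ is the limit in measure of functions $u_n\in SBV^2\cap L^\infty$ with $[u_n-u]_U+\Hs^{d-1}(S_{u_n}\triangle S_u)\to0$.
\item[(c)] \cite[Theorem 3.1]{CT} Each $u\in SBV^2\cap L^\infty$ is the $L^1$ limit of uniformly bounded $u_n$ with $\nabla u_n\to\nabla u$ in $L^2$ such that $S_{u_n}$ is, up to a null set, the part in $U$ of a finite union of simplices, $u_n$ is $W^{1,\infty}$ off this union, and $\limsup\Hs^{d-1}(S_{u_n}\cap F)\le\Hs^{d-1}(S_u\cap F)$ for compact $F\subset U$.
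\item[(d)] \cite{CCS} For $u\in GSBD^2(U)$ there are $\omega\subset U$ and $z\in H^1(U)$ with $z=u$ in $U\sm\omega$, $\Per(\omega)\le c_U\Hs^{d-1}(S_u)$ and $[z]_U\le c_U[u]_U$.
\item[(e)] \cite[Theorem 4.1]{FS}, \cite[Section 3]{FPS} Let $d=2$ and $\kappa,L>0$. There is $c$ such that each $u\in GSBD^2(U)$ with $\Hs^1(S_u)\le L$ admits a Caccioppoli partition $P_0,\dots,P_I$, $I\le c$, and rigid motions $m_j$ with
\[
|P_0|+\sum_j\Hs^1((\partial^*P_j\cap U)\sm S_u)\le\kappa,\qquad \|u-m_j\|_{L^\infty(P_j)}\le c[u]_U\quad(j\ge1).
\]
\end{itemize}
\end{proposition}

\section{Elastic problem -- the relaxed functional}\label{s2}
\begin{assumption}
$\Omega$ is a bounded Lipschitz domain, $\Sigma_D$ is closed and has positive measure, $g,u_{meas}\in L^2(\Sigma_N)$ and $\alpha>0$. The tensor $\C$ has the usual symmetries and is measurable, bounded and uniformly strongly convex.
\end{assumption}
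\begin{assumption}
Defects are sought in a Lipschitz domain $D\Subset\Omega$ such that $O:=\Omega\sm\overline D$ is connected.
\end{assumption}
In \cite{ABCRV} one has $D=\{x\in\Omega:\dist(x,\partial\Omega)>d_0/2\}$. The functional $J_{\delta,\eps}$ is given by \eqref{Jde} on
\[
\mathcal K=\{v\in H^1(\Omega):0\le v\le1,\ v=0\text{ in }O\},
\]
and is $+\infty$ elsewhere in $L^1(\Omega)$. We identify sets with their characteristic functions, and all $\Gamma$-limits are taken in $L^1(\Omega)$. Korn's inequality in $O$ gives
\begin{equation}\label{korn}
\|\ph\|_{H^1(O)}+\|\ph\|_{L^2(\Sigma_N)}\le c[\ph]_O,\qquad\ph\in H.
\end{equation}
Hence the elastic energy $\langle g,u_\delta(v)\rangle$ is bounded uniformly in $v$ and $\delta$.

Let $\mathcal S$ be the class of open sets $C\Subset D$ with smooth boundary and arbitrary topology. For $C\in\mathcal S$ we put $u(C)=0$ on the components of $\Omega\sm\overline C$ that do not meet $O$, so that $J(C)$ is defined. We denote by $J^*$ the lower semicontinuous envelope in $L^1(\Omega)$ of $J|_{\mathcal S}$.

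\begin{definition}
A symmetric field $\sigma\in L^2(\Omega)$ is \emph{equilibrated} if $\int_\Omega\sigma:\e\ph=\langle g,\ph\rangle$ for all $\ph\in H$. For $E\subset D$ of finite perimeter, $\mathcal A(E)$ is the set of $u\in GSBD^2(\Omega)$ such that $u|_O\in H^1_{\Sigma_D}(O)$, the stress $\sigma=\chi_{\Omega\sm E}\C\e u$ is equilibrated, and
\begin{equation}\label{passive}
\int_\Omega\sigma:\e u\le\langle g,u\rangle .
\end{equation}
We set
\[
\overline J(E)=\inf_{u\in\mathcal A(E)}\Big\{\tfrac12\|u-u_{meas}\|^2_{L^2(\Sigma_N)}+\alpha\Per(E)+2\alpha\Hs^{d-1}(S_u\cap E^0)\Big\},
\]
and $\overline J=+\infty$ on the rest of $L^1(\Omega)$.
\end{definition}

\begin{theorem}\label{main3}
Let $d=3$ and let $(\delta_n,\eps_n)\to(0,0)$ be any sequence of positive parameters. Then $J_{\delta_n,\eps_n}$ $\Gamma$-converges to $\overline J$, and $\overline J=J^*$. Moreover
\[
\min J_{\delta_n,\eps_n}\to\min\overline J=\inf_{\mathcal S}J,
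\]
and minimizers of $J_{\delta_n,\eps_n}$ converge, up to subsequences, to minimizers of $\overline J$.
\end{theorem}

\begin{theorem}\label{main2}
Let $d=2$, let $\C$ be constant, $\Omega=(-24,24)\times(-4,11)$, $D=(-20,20)\times(0,7)$, and let $\Sigma_D$ be the bottom side of $\Omega$. There are $g$, $u_{meas}$ and a set $E\subset D$ of finite perimeter such that, for every $\alpha>0$:
\begin{itemize}
\item[(i)] there are $(\delta_n,\eps_n)\to(0,0)$ and $v_n\to\chi_E$ with $J_{\delta_n,\eps_n}(v_n)\to\alpha\Per(E)$;
\item[(ii)] there are $\gamma>0$ and a positive function $\eps_0(\delta)$ such that $J_{\delta,\eps}(v)\ge\alpha\Per(E)+\gamma$ whenever $\delta<\gamma$, $\eps<\eps_0(\delta)$ and $\|v-\chi_E\|_{L^1}\le\gamma$.
\end{itemize}
In particular $J_{\delta,\eps}$ has no $\Gamma$-limit as $(\delta,\eps)\to(0,0)$.
\end{theorem}

\begin{remark}
For $d=2$ we do not identify the limits along particular sequences. By Propositions \ref{lower} and \ref{upper} they all lie between $\overline J$ and $J^*$.
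\end{remark}

\subsection{The lower bound}
\begin{proposition}\label{lower}
For $d=2,3$ and every $(\delta_n,\eps_n)\to(0,0)$, we have $\Gamma\text{-}\liminf J_{\delta_n,\eps_n}\ge\overline J$.
\end{proposition}
\begin{proof}
Let $v_n\to v$ in $L^1$ and let $J_{\delta_n,\eps_n}(v_n)$ have a finite limit. We pass to subsequences freely. Then $v=\chi_E$ with $E\subset D$. The coarea formula gives
\[
\Per_{\eps_n}(v_n)\ge\frac8\pi\int_0^1\sqrt{t(1-t)}\Per(\{v_n>t\})\,dt,
\]
and the weight has integral one. By Fatou's lemma there is $t\in(0,1)$ such that $E_n=\{v_n>t\}$ satisfies $\lim\Per(E_n)\le\lim\Per_{\eps_n}(v_n)$. Also $E_n\to E$ in $L^1$.

\emph{The limit state.} Put $a_n=1-(1-\delta_n)v_n$, $u_n=u_{\delta_n}(v_n)$ and $\tilde u_n=\chi_{\Omega\sm E_n}u_n$. Since $a_n\ge1-t$ outside $E_n$, Proposition \ref{known}(a) applies to $\tilde u_n$. By \eqref{korn}, $u_n$ converges weakly in $H^1(O)$. So only one $P_j$ meets $O$, and we may take $m^j_n=0$ on it. Then $u_n\to u$ in $L^2(\Sigma_N)$.

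The equilibrated fields $\sigma_n=a_n\C\e u_n$ are bounded in $L^2$. We have $a_n\to\chi_{\Omega\sm E}$ boundedly a.e., and $\int_{E_n}|\sigma_n|\le c(\int_{E_n}a_n)^{1/2}\to0$. Therefore $\sigma_n\rightharpoonup\chi_{\Omega\sm E}\C\e u$, and this field is equilibrated. Passing to the limit in $\langle g,u_n\rangle\ge\int a_n\C\e\tilde u_n:\e\tilde u_n$ gives \eqref{passive}. Thus $u\in\mathcal A(E)$.

\emph{The surface term.} Let $\mu$ be the weak$^*$ limit of $\Hs^{d-1}\llcorner\partial^*E_n$, and let $\Gamma=(S_u\cup\bigcup_j\partial^*P_j)\cap E^0\cap\Omega$. Since $\mu\ge\Hs^{d-1}\llcorner\partial^*E$, it suffices to prove $\mu\ge2\Hs^{d-1}\llcorner\Gamma$.

We may assume that the normalized differences $m_n^i-m_n^j$ converge. Then, for a.e.\ unit vector $\xi$, the jump of $u\cdot\xi$ is nonzero a.e.\ on $S_u$, and $|(m^i_n-m^j_n)\cdot\xi|\to\infty$ on a.e.\ line $l$ parallel to $\xi$. Note that $m\cdot\xi$ is constant on $l$ for each rigid motion $m$. Fix such a $\xi$, an open set $U\subset\Omega$ and $\kappa>0$. We claim that, for a.e.\ $l$,
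\[
\liminf_n\Big(\#(\partial^*E_n\cap U\cap l)+\kappa\int_{l\cap\Omega}|\e\tilde u_n|^2\Big)\ge2\,\#(\Gamma\cap U\cap l).
\]
Take a subsequence realizing a finite $\liminf$, and $x\in\Gamma\cap U\cap l$. Near $x$ the slice of $E$ is empty. Suppose that a small interval around $x$ contains at most one point of $\partial^*E_n$ for infinitely many $n$. Since $E_n\to E$ on $l$, a smaller interval is then disjoint from $E_n$ for these $n$ large, and $u_n\cdot\xi$ is equicontinuous on it. If $x$ separates $P_i$ from $P_j$, this makes $(m^i_n-m^j_n)\cdot\xi$ bounded. Otherwise it makes $u\cdot\xi$ continuous at $x$. Both are impossible, which proves the claim.

Integrating over $l$ and letting $\kappa\to0$ gives $\mu(\overline U)\ge2\int_{\Gamma\cap U}|\nu_\Gamma\cdot\xi|\,d\Hs^{d-1}$. We conclude by differentiating on balls and letting $\xi$ vary in a countable dense set.
\end{proof}

\subsection{Smooth cavities}
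Let $q(s)=\frac12(1-\cos\min\{s,\pi\})$. Then $q'^2=q(1-q)$ and $\frac8\pi\int_0^\pi q'^2=1$. Hence, for a closed set $M$, the energy $\Per_\eps(q(\dist(\cdot,M)/\eps))$ is a weighted mean of the areas of the sets $\{\dist(\cdot,M)=s\}$, $0<s<\pi\eps$.

\begin{proposition}\label{upper}
For $d=2,3$ and every $(\delta_n,\eps_n)\to(0,0)$, we have $\Gamma\text{-}\limsup J_{\delta_n,\eps_n}\le J^*$.
\end{proposition}
\begin{proof}
For $C\in\mathcal S$ take $v_n=q(\dist(\cdot,\R^d\sm C)/\eps_n)$, so that $\Per_{\eps_n}(v_n)\to\Per(C)$. Extend $u(C)$ to $u\in H$ and let $z=u_{\delta_n}(v_n)-u$. With $a_n$ as above,
\[
\int_\Omega a_n\C\e z:\e z=-\int_Ca_n\C\e u:\e z .
\]
Since $a_n\to0$ in $C$, we get $[z]_O\to0$, and so $J_{\delta_n,\eps_n}(v_n)\to J(C)$. The $\Gamma$-$\limsup$ is lower semicontinuous, and the claim follows.
\end{proof}

\begin{proposition}\label{notJ}
Let $d=2,3$, let $C\Subset C^\sharp$ belong to $\mathcal S$, and let $u_{meas}=u(C^\sharp)|_{\Sigma_N}\ne u(C)|_{\Sigma_N}$. For all small $\alpha$ and every $(\delta_n,\eps_n)\to(0,0)$,
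\[
\Gamma\text{-}\limsup J_{\delta_n,\eps_n}(\chi_C)\le\alpha\Per(C)+2\alpha\Per(C^\sharp)<J(C).
\]
\end{proposition}
\begin{proof}
The cavities $C_t=C\cup\{x\in C^\sharp:\dist(x,\partial C^\sharp)<t\}$ fit the data exactly. As $t\to0$ they converge to $C$, and $\Per(C_t)\to\Per(C)+2\Per(C^\sharp)$. Apply Proposition \ref{upper}.
\end{proof}
For a homogeneous isotropic body and $g\ne0$, two concentric balls satisfy the hypothesis, by the uniqueness theorem in \cite{MR}.

\section{Thin structures -- bars, lattices and levers}\label{s3}
A \emph{bar} of radius $\rho$ is a set $N_\rho(b)$, where $b=[p,q]$ is a segment of length $\ell$ and direction $t$. We use three elementary facts. First, integrating $\e\ph\,t\cdot t$ along $b$ and applying the Cauchy--Schwarz inequality,
\begin{equation}\label{bar}
|(\ph_{q,\rho}-\ph_{p,\rho})\cdot t|\le c\,\ell^{1/2}\rho^{(1-d)/2}[\ph]_{N_\rho(b)} .
\end{equation}
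Second, let $U$ be a connected union of finitely many bounded convex open sets. Korn's inequality and $H^1\subset L^{2d}$ give
\begin{equation}\label{joint}
|\ph_{p,\rho}-m_U\ph(p)|\le c_U\rho^{-1/2}[\ph]_U\qquad\text{if }B_\rho(p)\subset U.
\end{equation}
The constant does not increase when $U$ is scaled down. If $U=B_R(p)$, then $m_U\ph(p)=\ph_{p,R}$.

Third, a bar bends cheaply. Let $V\perp t$, write $x=p+st+x'$ with $x'\perp t$, and let $\psi(s)$ pass smoothly from $0$ to $1$ in the middle fifth of $b$. The field $w=\psi V-\psi'(V\cdot x')t$ passes from $0$ to $V$, and its strain is $-\psi''(V\cdot x')\,t\otimes t$. So
\begin{equation}\label{bend}
[w]^2_{N_\rho(b)}\le c|V|^2\rho^{d+1}\ell^{-3}.
\end{equation}

\subsection{Replacing a stress by a lattice}
Let $d=3$. Divide each cube of a grid into six tetrahedra around a main diagonal (Kuhn's triangulation), and let $r$ be their diameter. Given a compact set $Z\subset\overline D$, call a tetrahedron \emph{inner} if it meets $N_{3r}(Z)$, and \emph{outer} if it meets $N_{5r}(Z)$ but is not inner. Give each vertex $p$ a radius $R_p\in(0,r]$, with $R_p=r$ if $p\notin N_{3r}(Z)$. For an edge $b=[p,q]$ of direction $t_b$ put
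\[
\Delta_b\ph=(\ph_{q,R_q}-\ph_{p,R_p})\cdot t_b .
\]

\begin{lemma}\label{lattice}
Let $\sigma$ be equilibrated and $r$ small. There are numbers $F_{T,b}$ with $|F_{T,b}|\le cr^{-1}|\int_T\sigma|$ such that, for all $\ph\in H$,
\begin{equation}\label{lat}
\Big|\langle g,\ph\rangle-\int_{\Omega\sm N_{5r}(Z)}\sigma:\e\ph-\sum_{T\text{ inner}}\sum_{b\subset T}F_{T,b}\Delta_b\ph\Big|\le c\|\sigma\|_{L^2(N_{5r}(Z))}[\ph]_U .
\end{equation}
Here $U$ is the union of the sets $N_r(T)$ over the outer $T$ on which $\sigma\not\equiv0$. It is disjoint from $N_{2r}(Z)$.
\end{lemma}
\begin{proof}
Let $I\ph$ be the piecewise affine function with nodal values $\ph_{p,R_p}$. Let $\zeta=1$ on $N_{4r}(Z)$, $\zeta=0$ outside $N_{5r}(Z)$ and $|\nabla\zeta|\le c/r$. Test the equilibrium condition with $\ph+\zeta(I\ph-\ph)$.

On an inner $T$ this function is $I\ph$. The six tensors $t_b\otimes t_b$ form a basis of the symmetric matrices, so we can write $\int_T\sigma=\sum_bF_{T,b}|b|\,t_b\otimes t_b$. Then $\int_T\sigma:\e I\ph=\sum_bF_{T,b}\Delta_b\ph$.

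On an outer $T$ all the radii equal $r$. Since $I$ preserves rigid motions, Korn's inequality gives $[I\ph]_T+r^{-1}\|I\ph-\ph\|_{L^2(T)}\le c[\ph]_{N_r(T)}$. These sets have bounded overlap, and \eqref{lat} follows.
\end{proof}

\subsection{An amplifier with unbounded gain}
Let $d=2,3$. Points given by two coordinates lie in the plane $x_3=0$. The \emph{base} is $Q=[-1,8]\times[-2,0]$, times $[-1,1]$ if $d=3$. The \emph{head} is the closed unit ball centred at $h=(6,8)$. For $k\ge0$ set
\[
o_k=2^{-k}(4,-1),\qquad y_k=2^{-k}(6,4),\qquad z_k=2^{-k}(4,4),\qquad z_{-1}=h.
\]
Fix $0<\theta\le10^{-4}$ and define $\rho_k$ by $\rho_k^{d-1}=\theta\,16^{-k}$. \emph{Stage} $k$ consists of two \emph{joints}, the closed balls of radius $2^{-k}/8$ at $y_k$ and $z_k$, and of four bars of radius $\rho_k$ around
\[
[z_{k-1},y_k],\qquad[y_k,z_k],\qquad[o_k,y_k],\qquad[o_k,z_k].
\]
It is a triangular lever pivoting at $o_k$, linked to the previous one. Its pieces have perimeter at most $c2^{-k}$. Let $L_n$ be the union of the base, the head and the stages $0,\dots,n$, and let $\Lambda_n=5^{n+1}/2$.

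\begin{lemma}\label{ampl}
The following hold with $c$ independent of $n$ and $\theta$.
\begin{itemize}
\item[(i)] For $W\in\R^d$ there is a Lipschitz field $w$ on $N_{\rho_n}(L_n)$ equal to $0$ near the base, to $W$ near the head and to $-\Lambda_nW_2e_1$ near the joint at $z_n$, with $[w]^2_{N_{\rho_n}(L_n)}\le c\theta^2|W|^2$.
\item[(ii)] For every $H^1$ field $\ph$, with $m=m_Q\ph$,
\[
\big|(\ph_{h,1}-m(h))\cdot e_2+\Lambda_n^{-1}(\ph_{z_n,\rho_n}-m(z_n))\cdot e_1\big|\le c\theta^{-1/2}[\ph]_{L_n}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) Deleting the middle fifth of each bar leaves disjoint pieces, each containing the base, the head or one joint. Translate the base by $0$, the head by $W$, the piece at $y_k$ by $-\frac12W_25^k(5,-2)$, and the piece at $z_k$ by $-\frac12W_25^k(5,0)$. The four bars of stage $k$ have directions $(1,2)$, $(1,0)$, $(2,5)$, $(0,1)$, except that $[h,y_0]$ is vertical. In each case the difference of the two translations is orthogonal to the bar. By \eqref{bend}, stage $k$ costs at most $c|W|^225^k\rho_k^{d+1}8^k\le c|W|^2\theta^2(200/256)^k$, which is summable.

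(ii) We may assume $m=0$. Let $Y_k=\ph_{y_k,\rho_k}$ and $Z_k=\ph_{z_k,\rho_k}$, and write $O_k$ for any quantity bounded by $c\theta^{-1/2}4^k[\ph]_{L_n}$. Apply \eqref{bar} to the bars, and \eqref{joint} to the joints, the head and the base. We find that
\[
Z_k\cdot(0,1),\qquad Y_k\cdot(2,5),\qquad(Y_k-Z_k)\cdot(1,0),\qquad(Z_{k-1}-Y_k)\cdot(1,2)\quad(k\ge1)
\]
are $O_k$, and that $(\ph_{h,1}-Y_0)\cdot e_2=O_0$. Hence
\[
Y_k\cdot e_2=-\tfrac25Z_k\cdot e_1+O_k,\qquad Z_{k-1}\cdot e_1=\tfrac15Z_k\cdot e_1+O_k .
\]
Therefore $\ph_{h,1}\cdot e_2=-\Lambda_n^{-1}Z_n\cdot e_1+\sum_{k\le n}5^{-k}O_k$, and $\sum(4/5)^k<\infty$.
\end{proof}

\section{Three-dimensional bodies -- identification of the limit}\label{s4}
Let $d=3$. By Propositions \ref{lower} and \ref{upper}, the main point is to prove $J^*\le\overline J$. We repeatedly use the following consequence of the Riesz theorem:
\begin{equation}\label{riesz}
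\begin{gathered}
\text{a linear functional on $H$ bounded by $R[\ph]_M$ has the form}\\
\textstyle\ph\mapsto\int_M\tau:\e\ph,\quad\text{with $\tau$ symmetric and }\|\tau\|_{L^2(M)}\le R .
\end{gathered}
\end{equation}

\subsection{Approximation of stresses and displacements}
\begin{lemma}\label{smooth}
Let $E\subset D$ have finite perimeter, and let $\sigma$ be equilibrated and vanish on $E$. There are $V_n\in\mathcal S$ and equilibrated fields $\sigma_n$, bounded in $D$ and vanishing near $\overline V_n$, such that $V_n\to E$ in $L^1$, $\Per(V_n)\to\Per(E)$ and $\sigma_n\to\sigma$ in $L^2$.
\end{lemma}
\begin{proof}
Let $\omega$ be a smooth compactly supported probability density, positive on $\overline B_{12}$, and let $\omega_r=r^{-3}\omega(\cdot/r)$. Put $V=\{\chi_E*\omega_r>t\}$ and $Z=\{\chi_E*\omega_r\ge t\}$. For a.e.\ $t\in(0,1)$ there is a sequence $r\to0$ along which $V$ is smooth, $V\to E$ and $\Per(V)\to\Per(E)$; see the proof of \cite[Theorem 3.42]{AFP}. We fix such a $t$ close to $1$. Then $Z\subset D$, because $D$ is Lipschitz, and $|B_{12r}(y)\sm E|\le\frac14|B_{6r}|$ for $y\in Z$. Hence
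\begin{equation}\label{minor}
|B_{6r}(x)\sm E|\le\tfrac14|B_{6r}|\qquad\text{for }x\in N_{6r}(Z).
\end{equation}
So each point of $E^0\cup\partial^*E$ lies outside $N_{6r}(Z)$ for small $r$. By dominated convergence,
\begin{equation}\label{small}
\Per(E;N_{6r}(Z))+\|\sigma\|_{L^2(N_{6r}(Z))}\to0 .
\end{equation}

For an inner tetrahedron $T$ put $\rho_T=\Hs^2(\partial T\sm E)^{1/2}+r^3\le r$. Let $M$ be the union of $\Omega\sm V$ and of all the bars $N_{\rho_T}(b)$, $b\subset T$. For $p\in N_{3r}(Z)$ take $R_p=\max_{T\ni p}\rho_T$. Since $\operatorname{div}\sigma=0$, for a.e.\ translation of the grid and any $x_T\in T$,
\[
\Big|\int_T\sigma\Big|=\Big|\int_{\partial T}\sigma\nu\otimes(x-x_T)\Big|\le r\rho_T\|\sigma\|_{L^2(\partial T)} .
\]
By \eqref{bar} and \eqref{joint}, $|\Delta_b\ph|\le cr^{1/2}\rho_T^{-1}[\ph]_{M\cap N_r(T)}$ for $b\subset T$. Thus the double sum in \eqref{lat} is at most
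\[
cS_1^{1/2}[\ph]_M,\qquad S_1=\sum_{T\text{ inner}}r\|\sigma\|^2_{L^2(\partial T)} .
\]
The total perimeter of the bars is at most $cS_2$, where $S_2=\sum_{T\text{ inner}}r\rho_T$.

We average over the translations of the grid. The mean of $S_1$ is at most $c\|\sigma\|^2_{L^2(N_{4r}(Z))}$. For $S_2$, take a maximal $r$-separated set $\{y_i\}\subset Z$, so that each inner $T$ lies in some $\overline B_{5r}(y_i)$. Write $B=B_{6r}(y_i)$, and let $\pi_s$ run through the planes parallel to a given face that meet $B_{5r}(y_i)$. We use the embedding $BV\subset L^2$ on the discs $\pi_s\cap B$, and then the relative isoperimetric inequality with \eqref{minor}. This gives
\[
\int\Hs^2(\pi_s\cap B\sm E)^{1/2}ds\le c\Per(E;B)+cr^{-1}|B\sm E|\le c\Per(E;B).
\]
Each ball contains a bounded number of tetrahedra. So the mean of $S_2$ is at most $c\Per(E;N_{6r}(Z))+cr$. By \eqref{small} we can choose the grids so that $S_1,S_2\to0$. Then \eqref{lat} and \eqref{riesz} give equilibrated fields $\sigma'\to\sigma$ vanishing on $\Omega\sm M$.

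It remains to regularize. Take smooth functions approximating strictly in $BV$, and from inside, the characteristic functions of $V$ and of the complement of each bar. By the coarea formula, a suitable level set of their product is a set $V'\in\mathcal S$, compactly contained in $\Omega\sm M$ and close to it in $L^1$, with $\Per(V')\le\Per(V)+cS_2+r$.

Finally let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near $\overline D$, and let $\tau_s=\sigma'*\omega_s-\sigma'$. As $s\to0$, by \eqref{korn},
\[
\int\zeta\tau_s:\e\ph=-\int\tau_s\nabla\zeta\cdot\ph=o(1)[\ph]_O .
\]
By \eqref{riesz}, $\sigma'+\zeta\tau_s$ becomes equilibrated after a small correction supported in $O$. For small $s$ it is bounded in $D$ and vanishes near $\overline{V'}$.
\end{proof}

\begin{lemma}\label{crack}
Let $u\in\mathcal A(E)$ and $\eta>0$. There exist
\begin{itemize}
\item a set $V\in\mathcal S$ and an equilibrated field $\sigma$, bounded in $D$ and vanishing near $\overline V$,
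\item a finite union $K\subset D$ of closed triangles,
\item a field $w\in H^1(\Omega\sm K)\cap W^{1,\infty}(D\sm K)$ equal to $u$ near $\partial\Omega$,
\end{itemize}
such that
\begin{gather}
|V\triangle E|<\eta,\qquad\Per(V)+2\Hs^2(K\sm V)<\Per(E)+2\Hs^2(S_u\cap E^0)+\eta,\label{c1}\\
\|\sigma-\C\e w\|_{L^2(\Omega\sm V)}<\eta,\qquad\W:=\langle g,w\rangle-\int_\Omega\sigma:\e w>-\eta .\label{c2}
\end{gather}
\end{lemma}
\begin{proof}
Take $u_n$ from Proposition \ref{known}(b), and apply (d) to $u_n-u$ in $O$. We get sets $\omega_n$ with $\Per(\omega_n)\to0$ and fields $z_n$ with $[z_n]_O\to0$. Since $z_n\to0$ in measure, $z_n\to0$ in $H^1(O)$. Extend $z_n$ so that $z_n\to0$ in $H^1(\Omega)$. Let $w_1=u$ in $O$ and $w_1=u_n-z_n$ in $D$. Then $w_1\in SBV^2(\Omega)$ and, up to null sets, $S_{w_1}\subset\overline D\cap(S_{u_n}\cup\partial^*\omega_n)$. For large $n$, both $[w_1-u]_\Omega$ and $\Hs^2(S_{w_1}\sm S_u)$ are as small as we wish.

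Next we push the jump set into $D$, and its part on $\partial^*E$ into $E$. Take a field in $C^\infty_c(\Omega)$ pointing uniformly into $D$ along $\partial D$. Add to it a field in $C_c^\infty(D)$ close in measure on $\partial^*E\cap D$ to a large multiple of $-\nu_E$, and call the sum $\xi$. For small $\vartheta>0$, the set $N=\{x\in\partial^*E:\xi\cdot\nu_E\ge-\vartheta\}$ has arbitrarily small measure.

Let $\beta\in C_c^\infty(\Omega)$ equal $1$ on $\overline D$. For $y\in B_1$ let $\Phi_{t,y}=\mathrm{id}+t(\xi+\vartheta\beta y)$ and $w_{t,y}=w_1\circ\Phi_{t,y}^{-1}$. For small $\vartheta$ and $t$ we have $\Phi_{t,y}(\overline D)\subset D$. Also $\nabla w_{t,y}\to\nabla w_1$ in $L^2$ as $t\to0$, uniformly in $y$. For any Borel set $V$,
\[
\frac1{|B_1|}\int_{B_1}\Hs^2(S_{w_{t,y}}\sm V)\,dy\le(1+ct)\int_{S_{w_1}}\frac{|B_{\vartheta t}(x+t\xi(x))\sm V|}{|B_{\vartheta t}|}\,d\Hs^2(x).
\]
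If $V=E$, the integrand tends to zero at points of density one and on $\partial^*E\sm N$. So the $\limsup$ of the right side is at most $\Hs^2(S_{w_1}\cap E^0)+\Hs^2(N)$. Fix a small $t$. The right side is now continuous in $V$ for $L^1$ convergence. We can therefore choose $(V,\sigma)$ from Lemma \ref{smooth}, applied to $E$ and $\chi_{\Omega\sm E}\C\e u$, and then $y$, so that $w_2=w_{t,y}$ satisfies \eqref{c1} with $S_{w_2}$ in place of $K$. It also satisfies \eqref{c2}, by \eqref{passive}.

Finally let $\zeta\in C^\infty_c(D)$ equal $1$ near $\Phi_{t,y}(\overline D)$. Approximate $(1-\zeta)w_2\in H$ by a field that is smooth near $\overline D$ and unchanged near $\partial\Omega$. Truncate $\zeta w_2$, apply Proposition \ref{known}(c) with $F=\overline D\sm V$, and multiply the result by a cut-off in $C^\infty_c(D)$ equal to $1$ on the support of $\zeta$. The sum of the two approximations is $w$.
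\end{proof}

\subsection{Replacing a crack by a mechanism}
\begin{proposition}\label{mech}
Let $V,\sigma,K,w$ be as in Lemma \ref{crack}, with $\eta<1$. There are $V'\subset D$ and $w'\in H$, with $w'=w$ near $\partial\Omega$, such that
\[
|V'\triangle V|<\eta,\qquad\Per(V')<\Per(V)+2\Hs^2(K\sm V)+\eta,
\]
and, with $M=\Omega\sm V'$,
\begin{equation}\label{res}
\Big|\langle g,\ph\rangle-\int_M\C\e w':\e\ph\Big|\le c\sqrt\eta\,[\ph]_M\qquad\text{for all }\ph\in H.
\end{equation}
The constant $c$ depends only on $\C$.
\end{proposition}
\begin{proof}
Add finitely many segments to $K$ to obtain a nonempty compact connected set $Z\subset D$. We first choose $r$ small and then $n$ large, and we set
\[
\rho=r^{5/4},\qquad\theta=r^{1/2},\qquad\Lambda=\Lambda_n .
\]
Constants $C$ and symbols $O(\cdot)$ are independent of $r$, $n$ and $\ph$. The symbol $o_n(1)$ denotes a quantity that tends to zero as $n\to\infty$ at fixed $r$, uniformly in $\ph$.

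The material $M$ consists of $\Omega\sm(V\cup N_{2r}(Z))$ and of the pieces built in Steps 1--3. Since $V$ is open and $K$ is polyhedral,
\begin{equation}\label{slab}
\limsup_{r\to0}\Per(V\cup N_{2r}(Z))\le\Per(V)+2\Hs^2(K\sm V).
\end{equation}

\emph{Step 1: the lattice.} Put a bar of radius $\rho$ on each edge of each inner tetrahedron, and take $R_p=\rho$ for $p\in N_{3r}(Z)$. There are at most $Cr^{-2}$ bars, and $F_b=\sum_TF_{T,b}$ satisfies $|F_b|\le Cr^2$. Since $\sigma$ vanishes near $\overline V$, the set $U$ in \eqref{lat} lies in $M$. So do the balls defining $\Delta_b$ whenever $F_b\ne0$.

Call a vertex \emph{marked} if it belongs to a tetrahedron meeting $Z$. Call an edge a \emph{port} if exactly one of its ends is marked, and orient it away from that end. The edges with two marked ends, together with the marked halves of the ports, form a connected graph in $N_{3r/2}(Z)$. The rest of the lattice is at distance at least $r/C$ from $Z$.

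\emph{Step 2: the amplifiers.} At each port $b=[p,q]$ place a copy of $L_n$ scaled by $\rho$. Its point $(6,0)$ is the midpoint of $b$, its $x_2$-axis has direction $t_b$, and its $x_1$-axis has a direction $f_b\perp t_b$ chosen below. Let $p_b,h_b,z_b,z_b'$ be the images of $(6,-1)$, $h$, $z_n$, $(-5,2^{2-n})$. Replace the bar around $b$ by the two bars of radius $\rho$ around $[p,p_b]$ and $[h_b,q]$. They end in the base and in the head.

Put $j_b=w(h_b)\cdot t_b$. Fix $\xi\in\R^3$ whose component orthogonal to each of the seven edge directions is longer than $\|w\|_{L^\infty(D)}$. We can then choose $f_b$ with
\begin{equation}\label{tune}
\xi\cdot f_b=-j_b .
\end{equation}
Add a bar of radius $s_n=\rho\rho_n=\rho\theta^{1/2}4^{-n}$ around $[z_b,z'_b]$, called a \emph{link}. It is parallel to $f_b$. For large $n$ it ends inside the \emph{output ball}, the image of $B_1((-5,0))$.

We shall need the identity
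\begin{equation}\label{work}
\W_r:=\sum_{\text{ports}}F_bj_b\to\W\qquad\text{as }r\to0 .
\end{equation}
To prove it, apply \eqref{lat} to $\ph=\psi w\in H$, where $\psi$ is piecewise affine, equal to $0$ at the marked vertices and to $1$ at the others. Then $\Delta_b\ph=j_b+O(r^{1/4})$ on the ports and $\Delta_b\ph=O(r^{1/4})$ on the other edges, while $\sum|F_b|\le C$.

\emph{Step 3: the frame and the slider.} The \emph{frame} $X$ is the union of the bars with two marked ends, the bars around $[p,p_b]$, and the bases. It is connected.

We join all the output balls into a second connected body, the \emph{slider} $Y$. Leave each ball in the direction $-f_b$ for a length $c_1r$, where $c_1$ is a small absolute constant. The points so reached can be joined by polygonal paths in $N_{1.8r}(Z)$ that keep a distance $20\rho$ from all edges. Indeed $N_{1.7r}(Z)$ is connected. Moreover, since $\rho/r\to0$, two points in a ball of radius $r/10$ that are at distance at least $c_1r/2$ from the edges are joined by such a path with one corner, for most choices of the corner. We thicken these paths slightly.

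In a free ball inside $N_r(Z)$ choose six disjoint segments $[p_i,q_i]$, $0\le i\le5$, with directions $t_i$. We take $t_0=\xi/|\xi|$. Three of the others are parallel to one direction orthogonal to $\xi$, and are not coplanar. The last two are parallel to the remaining orthogonal direction, and have different heights along $\xi$. The functionals $\epsilon_i(m)=m(q_i)\cdot t_i$ form a basis of the dual of the space of rigid motions, and $\epsilon_i(\xi)=0$ for $i\ge1$.

Put small balls at $p_i,q_i$ for $i\ge1$. Put two small cubes with facing sides orthogonal to $t_0$ and centred at $p_0$ and $q_0$. By thin tubes in general position, attach the bodies at $p_i$ to $X$ and those at $q_i$ to $Y$, and include them in $X$ and $Y$. The tubes avoid the amplifiers, the six segments and the rest of the lattice. The sets $X$ and $Y$ are disjoint and independent of $n$, and the tubes, balls and cubes just added have total perimeter less than $r$.

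For $i\ge1$ add a bar of radius $s_n$ around $[p_i,q_i]$, called a \emph{guide}. Between the two cubes add the \emph{spring}
\[
\Sigma=\{p_0+\tau t_0+x':0\le\tau\le\ell,\ x'\perp t_0,\ |x'|\le s\},\qquad\ell=|q_0-p_0|,
\]
whose radius $s$, of order $\Lambda^{-1}$, is fixed in Step 5. By the Lebesgue theorem we may assume that, as $s\to0$, the mean of $|\C(x)-\C(p_0+\tau t_0)|^2$ over $\Sigma$ tends to zero.

The total perimeter of all the added pieces is at most $Cr^{-2}(r\rho+\rho^2)+r+o_n(1)$. With \eqref{slab}, this proves the first two assertions.

\emph{Step 4: displacement and forces outside the spring.} Put $w'=0$ on $X$ and $w'=\Lambda\xi$ on $Y$. Put $w'=w$ outside $N_{2r}(Z)$ and on the lattice outside $X$. Within distance $2\rho$ of $h_b$, modify $w$ so that it equals $w(h_b)$ on the head, keeping its gradient bounded. On each amplifier use Lemma \ref{ampl}(i) with $W=w(h_b)$.

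By \eqref{tune} the two ends of a link have the same axial displacement, and this is also true for the guides. We use \eqref{bend} on these bars, at a cost of order $\Lambda^2s_n^4=o_n(1)$. Hence
\begin{equation}\label{energy}
[w']^2_{M\cap N_{5r}(Z)\sm\Sigma}\le C(r+r^{-2}\rho\theta^2)+o_n(1)\le Cr^{1/4}+o_n(1).
\end{equation}

Now let $\ph\in H$ and $m=m_Y\ph-m_X\ph$. If $b$ is not a port and $F_b\ne0$, then \eqref{bar} and \eqref{joint} give $|\Delta_b\ph|\le Cr^{1/2}\rho^{-1}[\ph]_{M\cap N_r(b)}$.

For a port, let $m_b$ be the rigid part of $\ph$ on the base. Apply \eqref{bar} to the two half bars and \eqref{joint} to the base, and note that $m_b\cdot t_b$ is constant along $b$. With Lemma \ref{ampl}(ii), scaled by $\rho$, we obtain
\[
\Delta_b\ph=-\Lambda^{-1}(\ph_{z_b,s_n}-m_b(z_b))\cdot f_b+O\big(r^{1/2}\rho^{-1}+(\theta\rho)^{-1/2}\big)[\ph]_{M\cap N_r(b)} .
\]
Next apply \eqref{bar} to the link, \eqref{joint} to $Y$, and Korn's inequality to $X$. The constants now depend on $r$, but $\Lambda^{-1}s_n^{-1}=o_n(1)$. So the first term on the right equals
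\[
-\Lambda^{-1}m(z_b')\cdot f_b+o_n(1)[\ph]_M .
\]
In the same way, the guides give $\Lambda^{-1}\epsilon_i(m)=o_n(1)[\ph]_M$ for $i\ge1$.

The linear functional $m\mapsto-\sum F_b\,m(z'_b)\cdot f_b$ is bounded uniformly in $n$. By \eqref{tune} it takes the value $\W_r$ at the translation $\xi$. It is therefore $\W_r\epsilon_0/|\xi|$ plus a bounded combination of $\epsilon_1,\dots,\epsilon_5$. We sum over the bars by the Cauchy--Schwarz inequality. Since $r^2\cdot r^{-1}(r^{-3/4}+r^{-7/8})\le2r^{1/8}$,
\begin{equation}\label{force}
\sum_bF_b\Delta_b\ph=\frac{\W_r}{\Lambda|\xi|}\,\epsilon_0(m)+\big(O(r^{1/8})+o_n(1)\big)[\ph]_M .
\end{equation}

\emph{Step 5: the spring.} By \eqref{c2} and \eqref{work}, $\W':=\W_r+2\eta\ge\eta$ for small $r$. Take a symmetric $A\in C_c^\infty(0,\ell)$ close in $L^2$ to $\C(p_0+\tau t_0)^{-1}\,t_0\otimes t_0$. Then $\beta=\int_0^\ell At_0\cdot t_0$ is comparable to $\ell$. Put $\lambda=\Lambda|\xi|/\beta$, and define $s$ by $\pi s^2\lambda^2\beta=\W'$. On $\Sigma$ set
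\[
w'=\lambda\Big(t_0\int_0^\tau At_0\cdot t_0+A(\tau)x'+(A(\tau)x'\cdot t_0)t_0\Big).
\]
This field equals $0$ and $\Lambda\xi$ at the two ends, and $\e w'=\lambda(A+O(s))$, with a constant depending on $A$. By the choice of the axis, if $A$ is close enough and $n$ is large,
\[
\|\C\e w'-\lambda\,t_0\otimes t_0\|_{L^2(\Sigma)}\le\eta .
\]
Let $\Delta_0\ph$ be the difference of the means of $\ph\cdot t_0$ on the two end discs. Then
\[
\int_\Sigma\lambda\,t_0\otimes t_0:\e\ph=\frac{\W'}{\Lambda|\xi|}\Delta_0\ph,\qquad
\frac{|\Delta_0\ph|}{\Lambda|\xi|}\le\Big(\frac{\ell}{\beta\W'}\Big)^{1/2}[\ph]_\Sigma\le\frac c{\sqrt\eta}[\ph]_\Sigma .
\]
Traces on the cubes are in $L^4$, so $\Lambda^{-1}|\Delta_0\ph-\epsilon_0(m)|\le C_r\Lambda^{-1}s^{-1/2}[\ph]_M=o_n(1)[\ph]_M$. Since $\W'-\W_r=2\eta$, comparison with \eqref{force} gives
\[
\Big|\sum_bF_b\Delta_b\ph-\int_\Sigma\C\e w':\e\ph\Big|\le\big(c\sqrt\eta+Cr^{1/8}+o_n(1)\big)[\ph]_M .
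\]
Together with \eqref{lat}, \eqref{c2} and \eqref{energy}, this is \eqref{res}. Finally, $w'$ is locally Lipschitz on the compact set $(M\cap N_{2r}(Z))\cup\partial N_{2r}(Z)$, so it extends to an element of $H$.
\end{proof}

\subsection{Convergence of the functionals and of their minimizers}
\begin{proof}[Proof of Theorem \ref{main3}]
Let $u\in\mathcal A(E)$ and $0<\eta<1$, and take $V',w'$ from Proposition \ref{mech}. By \eqref{res} and \eqref{riesz} there is an equilibrated $\sigma'$ vanishing on $V'$ with $\|\sigma'-\C\e w'\|_{L^2(\Omega\sm V')}\le c\sqrt\eta$. Lemma \ref{smooth} now gives $C\in\mathcal S$ with
\[
|C\triangle E|\le3\eta,\qquad\Per(C)\le\Per(E)+2\Hs^2(S_u\cap E^0)+3\eta,
\]
and an equilibrated $\sigma''$ vanishing on $C$ with $\|\sigma''-\C\e w'\|_{L^2(\Omega\sm C)}\le c\sqrt\eta$. For $z=u(C)-w'$ we have
\[
\int_{\Omega\sm C}\C\e z:\e z=\int_{\Omega\sm C}(\sigma''-\C\e w'):\e z .
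\]
Since $w'=u$ on $\Sigma_N$, \eqref{korn} yields $\|u(C)-u\|_{L^2(\Sigma_N)}\le c\sqrt\eta$. Letting $\eta\to0$ proves $J^*\le\overline J$. With Propositions \ref{lower} and \ref{upper},
\[
\overline J\le\Gamma\text{-}\liminf J_{\delta_n,\eps_n}\le\Gamma\text{-}\limsup J_{\delta_n,\eps_n}\le J^*\le\overline J .
\]
Minimizers of $J_{\delta_n,\eps_n}$ exist by the direct method \cite[Proposition 3.8]{ABCRV}, and the functionals are equicoercive in $L^1$ \cite{Mod}. The remaining claims follow from the fundamental theorem of $\Gamma$-convergence \cite{DM93}.
\end{proof}

By \cite[Proposition 2.9]{ABCRV}, the minimizers of $J$ on $\mathcal C$ converge to the true cavity as $\alpha\to0$. This can fail for the phase-field method, even without noise.

\begin{corollary}\label{norec}
Let $d=3$, $C^\sharp\in\mathcal S$ and $u_{meas}=u(C^\sharp)|_{\Sigma_N}$. Suppose that $C^\sharp\Subset B\Subset D$ for a ball $B$ with $2\Per(B)<\Per(C^\sharp)$. Then there is $\gamma>0$ such that, for every $\alpha>0$, every limit $E$ of minimizers of $J_{\delta,\eps}$ as $\delta,\eps\to0$ satisfies $|E\triangle C^\sharp|\ge\gamma$.
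\end{corollary}
\begin{proof}
Let $\sigma^\sharp$ be the stress of $u(C^\sharp)$, extended by zero. Put $u=u(C^\sharp)$ outside $B$. In $B$ let $u$ solve $\int_B\C\e u:\e\ph=\int_B\sigma^\sharp:\e\ph$ for all $\ph\in H^1(B)$. The stress of $u$ is equilibrated, and $\int_B\C\e u:\e u\le\int_B\C^{-1}\sigma^\sharp:\sigma^\sharp$. So $u\in\mathcal A(\emptyset)$ and $\min\overline J\le2\alpha\Per(B)$. Hence $\Per(E)\le2\Per(B)$, and we conclude by the lower semicontinuity of the perimeter.
\end{proof}
A sufficiently corrugated ball satisfies the hypothesis.

\section{Planar bodies -- dependence on the rate}\label{s5}
\begin{proof}[Proof of Theorem \ref{main2}]
Since $\C$ is constant, solutions in $O$ are analytic, and they are determined by their Cauchy data on $\Sigma_N$. Let $c_*$ be such that
\begin{equation}\label{cstar}
\int_D|\C\e\ph||\ph|\le c_*\int_\Omega\C\e\ph:\e\ph\qquad\text{for all }\ph\in H .
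\end{equation}
By a \emph{cut-off} we mean a Lipschitz function $\zeta(x_1)$ equal to $0$ for $x_1\le-1$ and to $1$ for $x_1\ge1$. In Steps 1--3 the constants $c$ do not depend on $\theta$.

\emph{Step 1: two amplifiers and a soft wire.} Let $L_n^+=L_n+5e_1$, and let $L^-_n$ be its mirror image in $\{x_1=0\}$. Their bases and heads lie in $\overline O$. Put
\[
M_n=\overline O\cup L_n^+\cup L_n^-,\qquad E=D\sm\bigcup_nM_n .
\]
Let $b_n$ be the horizontal segment joining the two copies of $z_n$. Let $\psi_n$ be a function with values in $[0,1]$, equal to $1$ on $N_{\rho_n}(b_n)$ and to $0$ outside $N_{2\rho_n}(b_n)$, with $|\nabla\psi_n|\le1/\rho_n$. Define
\[
\eps_n=20^{-n},\qquad\lambda_n=22^{-n}/\rho_n,\qquad v_n=\min\{q(\dist(\cdot,M_n)/\eps_n),\,1-\lambda_n\psi_n\}.
\]
For large $n$ we have $v_n\in\mathcal K$, and $v_n\to\chi_E$. The second function in the minimum has $\Per_{\eps_n}$ at most $c(\eps_n\lambda_n^2/\rho_n+\lambda_n\rho_n/\eps_n)\to0$. For fixed $k$, the first has $\Per_{\eps_n}$ at most $\Per(D\sm M_k)+c2^{-k}+o(1)$, as one sees by treating separately the convex pieces of the stages beyond $k$. Also $\Per(D\sm M_k)\le\Per(E)+c2^{-k}$. Hence $\Per_{\eps_n}(v_n)\to\Per(E)$.

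Let $f_\pm$ be smooth, equal to $\pm e_2$ within distance $3/2$ of the centre of the head of $L^\pm_n$, and zero beyond distance $2$. Let $f_0=f_++f_-$. For these displacements of the heads, Lemma \ref{ampl}(i) moves both ends of $b_n$ by $-\Lambda_ne_1$. We give this constant displacement to $N_{2\rho_n}(b_n)$. In this way we obtain Lipschitz fields $w_n\in H$, equal to $f_0$ on $N_{\rho_n}(O)\cap\Omega$, with $[w_n]^2_{D\cap\{v_n<1\}}\le c\theta^2+o(1)$. Choose $\delta_n\le\eps_n^2$ so small that $\delta_n[w_n]^2_D\to0$, and put $a_n=1-(1-\delta_n)v_n$.

\emph{Step 2: the limit response.} On $H_O=H^1_{\Sigma_D}(O)$ consider the quadratic forms
\[
\mathcal B_n(f)=\min\Big\{\int_\Omega a_n\C\e\ph:\e\ph\ :\ \ph\in H,\ \ph|_O=f\Big\}.
\]
They are uniformly equivalent to $\|f\|^2_{H^1(O)}$. Along a subsequence they $\Gamma$-converge in the weak topology to a quadratic form $\mathcal B$, and the inverses of the associated operators converge weakly \cite[Chapter 13]{DM93}. Put $\Q(f)=\mathcal B(f)-\int_O\C\e f:\e f$, and let $\Q(f,f')$ be the associated bilinear form. For any extensions $\ph_n\in H$ of $f$,
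\[
0\le\Q(f)\le\liminf\int_Da_n\C\e\ph_n:\e\ph_n .
\]
This has three consequences. First, $\Q$ is a continuous function of the trace of $f$ in $H^{1/2}(\partial D)$. Second, $\Q(f)=0$ if this trace is supported in $\{|x_1|\le1\}$, so that $\Q(f,\zeta f)$ is the same for all cut-offs $\zeta$. Third, $\Q(f_0)\le c\theta^2$.

We claim that $\Q(f_+)\ge\theta/c$. Take $f_n\rightharpoonup f_+$ with $\mathcal B_n(f_n)\to\mathcal B(f_+)$, and let $\ph_n$ be the minimizing extensions. Let $U$ be the union of the bases and the heads, on which $\e f_+=0$. Lower semicontinuity in $O\sm U$ gives
\[
\limsup\int_{D\cup U}a_n\C\e\ph_n:\e\ph_n\le\Q(f_+).
\]
Add the inequalities of Lemma \ref{ampl}(ii) for the two amplifiers. The terms at the heads sum to $1+o(1)$. Since $a_n\ge\lambda_n$ on $N_{\rho_n}(b_n)$, \eqref{bar} bounds the sum of the terms at the two ends of $b_n$ by a multiple of $\Lambda_n^{-1}(\lambda_n\rho_n)^{-1/2}+\Lambda_n^{-1}$, which tends to zero. Hence $1\le c\theta^{-1}\Q(f_+)$, as claimed.

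\emph{Step 3: the data.} Let $\tau=\min\{\frac12,\frac1{20c_*}\}$, and fix $\theta$ so small that $\Q(f_0)\le\tau^4\Q(f_+)$. For $f=f_0-\tau f_+$ we have $\zeta f=(1-\tau)f_+$. By the Cauchy--Schwarz inequality, $\Q(f)\le4\tau^2\Q(f_+)$ and $\Q(f,\zeta f)\le-\frac\tau4\Q(f_+)$. Therefore
\begin{equation}\label{flux}
\Q(f,\zeta f)<-c_*\Q(f).
\end{equation}

For $g\in L^2(\Sigma_N)$ let $u^g\in H_O$ solve $\mathcal B(u^g,\cdot)=\langle g,\cdot\rangle$. The traces of the $u^g$ are dense in $H^{1/2}(\partial D)$. Indeed, suppose that $F$ annihilates them, and let $z$ solve $\mathcal B(z,\cdot)=F$. Then $\langle g,z\rangle=0$ for all $g$. So $z$ is a solution in $O$ with zero Cauchy data on $\Sigma_N$, whence $z=0$ and $F=0$.

We can thus fix $g$ such that $u=u^g$ satisfies \eqref{flux}, and we put $u_{meas}=u|_{\Sigma_N}$. Since $u_{\delta_n}(v_n)\rightharpoonup u$ in $H_O$, assertion (i) follows from Step 1.

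\emph{Step 4: the other regime.} At fixed $\delta$ the misfit is continuous in $L^1$. By the compactness and the lower bound for $\Per_\eps$ \cite{Mod}, if (ii) fails there are $\delta_k\to0$ and $E_k\subset D$ such that
\[
E_k\to E,\qquad\Per(E_k)\to\Per(E),\qquad u_k:=u_{\delta_k}(\chi_{E_k})\to u_{meas}\ \text{ in }L^2(\Sigma_N).
\]
By unique continuation, $u_k\rightharpoonup u$ in $H_O$. Let $\sigma_k$ be the stress of $u_k$. Then
\begin{equation}\label{absorb}
\limsup\int_D\sigma_k:\e u_k\le\langle g,u\rangle-\int_O\C\e u:\e u=\Q(u).
\end{equation}

We claim that, for large $k$, there are sets $G_k\subset(-1,1)$ with $|G_k|\ge1$ such that $u_k$ is uniformly bounded on $\{x\in\Omega\sm E_k:x_1\in G_k\}$. In the strip $\{|x_1|<1\}$ the set $E$ coincides with $D$, so the perimeter of $E_k$ there tends to $4$. Hence, apart from a set of abscissae of vanishing measure, a vertical line in the strip meets $\partial^*E_k$ exactly twice. Its part in $\Omega\sm E_k$ then consists of two segments, each having length $4$ inside $O$.

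Apply Proposition \ref{known}(e) to $\chi_{\Omega\sm E_k}u_k$ with $\kappa=1/4$. After discarding abscissae of measure at most $\kappa$, each of these segments lies in a single $P_j$. After discarding a further measure at most $\kappa$, we have $j\ge1$ and $|P_j\cap O|\ge\kappa/I$. Since $u_k$ is bounded in $L^2(O)$, the corresponding rigid motions $m_j$ are uniformly bounded. This proves the claim.

Let $\zeta_k$ be the cut-off with $\zeta_k'=\chi_{G_k}/|G_k|$. Along a subsequence, $\zeta_k$ converges weakly$^*$ in $W^{1,\infty}$ to a cut-off $\zeta$. Testing with $\zeta_ku_k$ and dropping a nonnegative term in $D$, we get
\[
\langle g,\zeta_ku_k\rangle-\int_O\sigma_k:\e(\zeta_ku_k)\ge-\int_{D\cap\{x_1\in G_k\}}|\sigma_k||u_k| .
\]
By interior regularity, $\sigma_ke_1\cdot u_k$ converges in $L^1(O)$. So, by lower semicontinuity, the $\limsup$ of the left side is at most $\Q(u,\zeta u)$.

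On the right, the part of the integral outside $E_k$ tends to zero: there $u_k$ is bounded, $\sigma_k$ is bounded in $L^2$, and the domain has vanishing area. By \eqref{cstar}, the part inside $E_k$ is at most
\[
c_*\delta_k\int_\Omega\C\e u_k:\e u_k\le c_*\int_D\sigma_k:\e u_k+o(1).
\]
With \eqref{absorb} we obtain $\Q(u,\zeta u)\ge-c_*\Q(u)$. This contradicts \eqref{flux} and proves (ii).
\end{proof}

\end{document}
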